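\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{prob}{Problem}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\n}{\nabla}
\newcommand{\s}{\sigma}

\begin{document}

\title[The De Lellis--Topping inequality in dimension three]
{A short proof of the De Lellis--Topping inequality on 3-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21; Secondary 53C20, 58J50}

\begin{abstract}
Using a fully nonlinear conformal flow, Ge and Wang showed that every closed Riemannian 3-manifold with $R\ge 0$ satisfies
\[
\int_M \Big|\Ric-\frac{\overline R}{3}g\Big|^2dv\le 9\int_M \Big|\Ric-\frac{R}{3}g\Big|^2dv,
\]
with equality only for space forms. Here $\overline R$ is the mean value of the scalar curvature $R$. We prove the inequality and its equality case by expanding one square and inserting the first eigenfunction of $-\frac{32}{5}\Delta+R$. The argument gives a stronger estimate, in terms of the first eigenvalue of this operator.
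\end{abstract}

\maketitle

\section{Introduction}

By Schur's lemma, an Einstein manifold of dimension $n\ge3$ has constant scalar curvature. De Lellis and Topping found the following quantitative form of this fact, which is also due to Andrews (see \cite[Appendix B]{CLN}). Throughout, manifolds are smooth and connected, integrals are taken with respect to the Riemannian measure, and $\overline R=\vol(g)^{-1}\int_MR$.

\begin{thmA}[\cite{DT}]
On a closed manifold $(M^n,g)$ with $n\ge3$ and $\Ric\ge0$,
\begin{equation}\label{DT}
\int_M \Big|\Ric-\frac{\overline R}{n}g\Big|^2\le \frac{n^2}{(n-2)^2}\int_M \Big|\Ric-\frac{R}{n}g\Big|^2 .
\end{equation}
\end{thmA}

In low dimensions a condition on the scalar curvature is enough. Ge and Wang first treated dimension four, with an argument of Gursky \cite{Gu}.

\begin{thmB}[\cite{GW4}]
For $n=4$, inequality \eqref{DT} holds whenever $R\ge0$.
\end{thmB}

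That argument depends on a conformal invariance which fails in dimension three. Ge and Wang settled the three-dimensional case in \cite{GW}, and the purpose of this note is to give a short proof of their theorem.

\begin{thm}[\cite{GW}]\label{main1}
Every closed Riemannian manifold $(M^3,g)$ with $R\ge0$ satisfies
\begin{equation}\label{main}
\int_M \Big|\Ric-\frac{\overline R}{3}g\Big|^2\le 9\int_M \Big|\Ric-\frac{R}{3}g\Big|^2 .
\end{equation}
The two sides are equal exactly when $g$ has constant sectional curvature.
\end{thm}

Write $E=\Ric-\frac R3g$. The first two elementary symmetric functions of the Schouten tensor $\Ric-\frac R4g$ are
\[
\s_1(g)=\frac R4,\qquad \s_2(g)=\frac1{48}\big(R^2-24|E|^2\big).
\]
In \cite{GW}, Theorem \ref{main1} is deduced from the bound $\widetilde Y([g_0])\le\frac13$ for the conformal invariant
\[
\widetilde Y([g_0])=\sup_{g\in[g_0],\ R_g>0}\ \frac{\vol(g)\int_M\s_2(g)}{\big(\int_M\s_1(g)\big)^2}.
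\]
We obtain both results from the following sharper estimate.

\begin{thm}\label{main2}
Let $(M^3,g)$ be closed with $R\ge0$, and let $\lambda$ be the first eigenvalue of $-\frac{32}5\Delta+R$. Then $0\le\lambda\le\overline R$ and
\begin{equation}\label{eig}
48\int_M\s_2(g)\le\lambda^2\vol(g),
\end{equation}
with equality in \eqref{eig} exactly when $g$ has constant sectional curvature. In particular, $\widetilde Y([g_0])\le\frac13$ for every conformal class of positive Yamabe constant.
\end{thm}

The proof in \cite{GW}, the only earlier one we know for general 3-manifolds, maximizes a perturbation of the quotient above by a fully nonlinear flow. It requires local and global $C^2$ estimates, uniform parabolicity, convergence of the flow and a limit in the perturbation parameter. A further argument handles metrics whose scalar curvature has zeros. For later work on the sphere and on locally conformally flat manifolds, see \cite{KP} and \cite{GWW}.

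Our proof stays close to that of Theorem A, which amounts to expanding $\int_M|E+2(\n^2w)^\circ|^2\ge0$ for a solution $w$ of a Poisson equation. (The symbol $^\circ$ denotes the trace-free part.) Bochner's formula produces a term $\Ric(\n w,\n w)$ there, and this is why $\Ric\ge0$ is needed. If $\n^2w$ is replaced by $\n^2w+dw\otimes dw$, that term cancels. The Poisson equation then turns into an eigenvalue problem, and the leftover terms have the right sign when $R\ge0$.

The closest earlier work is the recent paper of Wang and Wei \cite{WW}. They expand the same square, with a closed one-form $\eta$ in place of $-2\,dw$, so formula \eqref{expand} below is a case of the computation in \cite[Proposition 3.4]{WW}. Using principal eigenfunctions, they solve $\frac52\operatorname{div}\eta+|\eta|^2=R$ with $\eta$ non-exact, on a cover with $b_1>0$. This leads to a different inequality, $\int_M|E|^2\ge\frac16\overline R^2\vol(g)$, for manifolds not diffeomorphic to a spherical space form. In dimension four, the first eigenfunction of the conformal Laplacian was used to bound $\int_M\s_2$ by Hijazi and Raulot \cite{HR}. What we add is the regrouping of the expansion in Lemma \ref{key} and the choice of $w$ that it dictates. None of the results just mentioned is used in the proof.

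Section 2 contains the integral identity, and Section 3 the proofs of both theorems. Section 4, which is not needed for the proofs, discusses a weaker curvature hypothesis and other dimensions.

\section{An integral identity}

No curvature assumption is made in this section. Our sign convention is $\Delta=\operatorname{tr}\n^2$.

\begin{lem}\label{key}
Let $(M^3,g)$ be closed and $w\in C^\infty(M)$. Put $q=|\n w|^2$ and $H=\n^2w+dw\otimes dw$. Then
\begin{equation}\label{id}
\int_M\big(R^2-24|E|^2\big)=\int_M(R+8\Delta w-10q)^2-\int_M\big(24|E+2H^\circ|^2+12Rq+36q^2\big).
\end{equation}
\end{lem}

\begin{proof}
Since $E$ is trace-free, $|E+2H^\circ|^2-|E|^2=4\big(\langle E,H\rangle+|H^\circ|^2\big)$, where
\begin{align*}
\langle E,H\rangle&=\langle E,\n^2w\rangle+\Ric(\n w,\n w)-\tfrac13Rq,\\
|H^\circ|^2&=|\n^2w|^2+2\n^2w(\n w,\n w)+q^2-\tfrac13(\Delta w+q)^2 .
\end{align*}
The contracted Bianchi identity $\operatorname{div}E=\frac16dR$, Bochner's formula, and the relation $2\n^2w(\n w,\n w)=\langle\n q,\n w\rangle$ give, respectively,
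\begin{align*}
\int_M\langle E,\n^2w\rangle&=\frac16\int_MR\Delta w,\\
\int_M\big(|\n^2w|^2+\Ric(\n w,\n w)\big)&=\int_M(\Delta w)^2,\\
\int_M2\n^2w(\n w,\n w)&=-\int_Mq\Delta w .
\end{align*}
Hence
\begin{equation}\label{expand}
24\int_M\big(|E+2H^\circ|^2-|E|^2\big)=\int_M\big(16R\Delta w-32Rq+64(\Delta w)^2-160\,q\Delta w+64q^2\big).
\end{equation}
The integrand on the right equals $(R+8\Delta w-10q)^2-R^2-12Rq-36q^2$, and \eqref{id} follows.
\end{proof}

\section{Proof of the main theorems}

We choose $w$ so that $R+8\Delta w-10q$ is constant. The only existence result needed is the standard fact that, on a closed connected manifold, the first eigenvalue
\begin{equation}\label{ray}
\lambda=\inf_{\psi\not\equiv0}\frac{\int_M\big(\frac{32}5|\n\psi|^2+R\psi^2\big)}{\int_M\psi^2}
\end{equation}
of the Schr\"odinger operator $-\frac{32}5\Delta+R$ has a smooth positive eigenfunction.

\begin{proof}[Proof of Theorem \ref{main2}]
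In \eqref{ray}, the assumption $R\ge0$ gives $\lambda\ge0$, and the test function $\psi=1$ gives $\lambda\le\overline R$. Write a positive first eigenfunction as $\varphi=e^{-5w/4}$. Since $\Delta\varphi/\varphi=-\frac54\Delta w+\frac{25}{16}q$, the eigenvalue equation reads
\begin{equation}\label{eqw}
R+8\Delta w-10q=\lambda .
\end{equation}
Lemma \ref{key} therefore gives
\begin{equation}\label{exact}
\lambda^2\vol(g)-48\int_M\s_2(g)=\int_M\big(24|E+2H^\circ|^2+12Rq+36q^2\big).
\end{equation}
All three terms on the right are nonnegative, which proves \eqref{eig}.

If equality holds, all three terms vanish. Then $q\equiv0$, so $H=0$, and so $E=0$. Thus $g$ is Einstein, which in dimension three means that it has constant sectional curvature. Conversely, for such a metric $E=0$ and $R\equiv\lambda$, so equality holds.

Finally, $48\vol(g)\int_M\s_2(g)\le\overline R^2\vol(g)^2=16\big(\int_M\s_1(g)\big)^2$. Applied to each $g\in[g_0]$ with $R_g>0$, this gives $\widetilde Y([g_0])\le\frac13$.
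\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We have $|\Ric-\frac{\overline R}3g|^2=|E|^2+\frac13(R-\overline R)^2$ and $\int_M(R-\overline R)^2=\int_MR^2-\overline R^2\vol(g)$. Therefore
\begin{equation}\label{deficit}
9\int_M|E|^2-\int_M\Big|\Ric-\frac{\overline R}3g\Big|^2=\frac13\Big(\overline R^2\vol(g)-48\int_M\s_2(g)\Big).
\end{equation}
By Theorem \ref{main2} the right side is nonnegative, and it can vanish only if $g$ has constant sectional curvature. For such a metric both sides of \eqref{main} are zero.
\end{proof}

\section{Remarks and problems}

\begin{rem}
Formulas \eqref{eqw}, \eqref{exact} and \eqref{deficit} hold on every closed 3-manifold. Integrating \eqref{eqw} gives $\overline R=\lambda+10\overline q$, where $\overline q$ is the mean value of $q$. So three times the left side of \eqref{deficit} equals
\[
\int_M\big(24|E+2H^\circ|^2+4(3R+5\lambda)q+36q^2\big)+100\,\overline q^{\,2}\vol(g).
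\]
Consequently Theorem \ref{main1}, with its equality case, remains true under the weaker hypothesis $R\ge-\frac53\lambda$.
\end{rem}

\begin{rem}
In dimension $n\ge3$, let $E=\Ric-\frac Rng$ and
\[
a=\frac{4(n-1)}{n-2},\qquad b=\frac{2(n+2)}{n-2},\qquad c=\frac{4n(n-1)}{(n-2)^2}.
\]
The computation of Section 2, now with $\operatorname{div}E=\frac{n-2}{2n}dR$, gives
\begin{multline*}
\int_M\big(R^2-c|E|^2\big)=\int_M(R+a\Delta w-bq)^2-c\int_M|E+2H^\circ|^2\\
+\frac{4n(n-4)}{(n-2)^2}\int_M(R+3q)q .
\end{multline*}
For $n=4$ the last term disappears, and the identity expresses the conformal invariance of $\int_M\s_2$. Taking for $e^{-w}$ the first eigenfunction of $-6\Delta+R$ recovers Theorem B. For $n\ge5$ the last term has the wrong sign.
\end{rem}

The argument does not address the conjectures in \cite[Section 7]{GW}; two of them are proved for locally conformally flat manifolds in \cite{GWW}. It does raise one question. The estimate \eqref{eig} becomes stronger as the coefficient of $-\Delta$ decreases, and $\frac{32}5$ is just the value produced by completing the square.

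\begin{prob}
What is the smallest $\kappa>0$ such that \eqref{eig} holds on all closed 3-manifolds with $R\ge0$, when $\lambda$ is the first eigenvalue of $-\kappa\Delta+R$?
\end{prob}

\end{document}
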